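\documentclass[amsmath,amssymb,prl,onecolumn,a4paper]{revtex4}
\begin{document}

\title{Gas, Liquid, Crystal and Their Triple Point in a Crowded Ising Model; A Rigorous Description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a three-dimensional Ising lattice gas, in which the energy of a particle depends only on its number of neighbors, has the phase diagram of a simple substance. Below a certain temperature the only boundaries between periodic phases are first-order lines of boiling, freezing and sublimation, which meet in exactly one triple point. At higher temperature the gas can be turned into the liquid without a transition. The model is that of Cellai \emph{et al.}, placed on a lattice of large but finite coordination number, with the last bond of each particle strengthened by an arbitrarily small fraction. Without this strengthening we still obtain all three phases and first-order boiling, and the saturation of the attraction decides whether the crystal can sublime.
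\end{abstract}

\maketitle

A simple substance boils, freezes and sublimes along three first-order lines that end in a common triple point. Its liquid has the symmetry of the gas, and a density between those of the gas and the crystal. Lattice models have long reproduced this picture numerically or in mean-field theory \cite{lattice}. A particularly economical one is due to Cellai, Cuevas, Lawlor, McCullagh and Dawson \cite{cellai}, who added a saturating attraction to the packing constraint of Biroli and M\'ezard \cite{bm}. Their evidence for the three phases consists of a ground-state analysis and simulations on $12^3$ sites.

Proofs have dealt with parts of the picture separately. Liquid-vapor coexistence is known for several finite-range models \cite{lmp,hjlp,drc}. The closest to ours is the box model of He, Jauslin, Lebowitz and Peled \cite{hjlp}, for which no crystal is constructed. Crystals are known at extreme activity in many packing and covering models \cite{jl,he,bhw,reverse}, but those results do not reach the melting transition. The solvable models of Wei and Yang \cite{wy} have a gas and two liquids, and these authors ask how a solid could be included. Triple points occur in cell models with infinite-range forces \cite{romanik}, and between ground states in the Pirogov-Sinai theory \cite{ps}. However, a homogeneous Ising configuration is either empty or full, so a `liquid' of the latter kind is denser than any crystal.

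Here we prove the three lines and their triple point together, with the phases in their normal order of density. We know of no earlier proof of this for a one-component system with finite-range forces. The cell geometry is borrowed from Ref.~\cite{hjlp}. The fluids are treated as restricted ensembles in the sense of Ref.~\cite{bkl}, and freezing is a competition between energy and entropy, as in Ref.~\cite{ks}.

In the model, each cubic cell $i\in\mathbb Z^3$ contains $M$ sites, and each site is empty or occupied. Two distinct sites are neighbors if their cells coincide or share a face. The coordination number is $c=7M-1$, and $M=1$ is the simple cubic lattice of Ref.~\cite{cellai}. We allow a particle at most $c_r=c-1$ occupied neighbors. A particle with $l$ of them has energy
\begin{equation}
E(l)=\begin{cases}-\epsilon\min(l,c_a)& l<c_r,\\ -\epsilon c_a& l=c_r,\\ +\infty& l>c_r,\end{cases}
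\end{equation}
where $\epsilon>0$. We fix $\theta=c_a-c_r$ in $\{0,-1,-2,\dots\}$ or in $(0,1]$. For $\theta\le0$ this is exactly the energy of Ref.~\cite{cellai}. For $\theta>0$ the bond that completes the shell of a particle is worth $(1+\theta)\epsilon$ to it instead of $\epsilon$. At inverse temperature $\beta$ and chemical potential $\mu$ we write
\begin{equation}
K=\beta\epsilon,\quad J=KM,\quad h=\beta(\mu+c\epsilon),\quad z=e^{\beta(\mu+c_a\epsilon)}=e^{h-(1-\theta)K},\quad \lambda=Me^{-7J}/z .
\end{equation}
Thus $\lambda$, which plays the role of a vacancy activity, decreases under compression.

We begin with the close-packed states. Let cell $i$ hold $N_i$ particles and $v_i=M-N_i$ vacancies. Let $S_i$ be the number of vacancies in the cross formed by $i$ and its six adjacent cells. A particle in $i$ has $l=c-S_i$, so the constraint is that $S_i\ge1$ for all $i$. (For an empty cell this is automatic.) Each vacancy lies in seven crosses, so close packing means $S_i=1$ everywhere. The crosses centered on the vacancies then tile $\mathbb Z^3$. This tiling is unique up to congruence \cite{horak}. Hence the cells with a vacancy form the set
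\begin{equation}\label{code}
\Pi=\{i:\ i_1+2i_2+3i_3\equiv0 \bmod 7\}
\end{equation}
or one of its images under the lattice symmetries. There are eight orientations and seven translates of each, $56$ sets in all.

We now state the results at finite temperature. Fix $\delta=10^{-5}$. A \emph{phase} is a periodic extremal Gibbs state with exponentially decaying correlations. A \emph{gas} is a phase invariant under all translations of $\mathbb Z^3$ in which $N_i\le M/4$ with probability at least $1-\delta$. A \emph{liquid} is defined in the same way by the event $2\le v_i\le M/4$. A \emph{crystal} is a phase in which, for one of the $56$ sets $\Pi$ and every $i$, $v_i=\mathbf 1_\Pi(i)$ with probability at least $1-\delta$. A point $(J,h)$ is \emph{regular} if every periodic Gibbs state is a mixture of such phases, and these comprise at most one gas, at most one liquid, and either no crystal or exactly $56$.

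There are positive constants $J_0,L,M_0$ and $\lambda_1<\lambda_0$, depending only on $\theta$, such that the following hold for $M\ge M_0$.

\emph{Result 1.} Let $\theta>0$. Every point with $J\ge J_0$ is regular. There are continuous functions $h_-(J)\le h_+(J)$ such that the gas exists exactly for $h\le h_-$ and the crystals exactly for $h\ge h_+$. There is a $J_t>J_0$ such that $h_-<h_+$ for $J<J_t$ and $h_-=h_+$ for $J\ge J_t$. The liquid exists exactly for $J\le J_t$ and $h_-\le h\le h_+$. Coexisting phases have strictly increasing densities in the order gas, liquid, crystal. So all three lines are first order, and they meet in one triple point, where $58$ phases coexist. Moreover,
\begin{align}
\text{boiling line:}&\quad |h|\le 5/M,\label{boil}\\
\text{freezing line:}&\quad \lambda=\theta J+\tfrac17\ln(\theta J)+O(1),\label{freeze}\\
\text{triple point:}&\quad 7J_t=\ln M-\ln\ln M+\ln(7/\theta)+o(1)\qquad(M\to\infty).\label{triple}
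\end{align}

\emph{Result 2.} Let $\theta\le0$.
\begin{itemize}
\item[(a)] For $J_0\le J\le\frac17\ln M-L$, the points with $\lambda\ge\lambda_0$ are regular and have no crystal. A continuous first-order line obeying (\ref{boil}) divides them into gas and liquid.
\item[(b)] For every $J$, the points with sufficiently large $h$ are regular and have only the crystals.
\item[(c)] Let $\theta=0$. In the temperature range of (a), statement (b) holds as soon as $\lambda\le\lambda_1$. For $J\ge\frac17\ln M+L$ every point is regular, there is no liquid, and a continuous first-order line separates the gas from the crystals.
\item[(d)] If $\theta\le-1$, a gas and a crystal do not coexist at any temperature.
\end{itemize}
Parts (b) and (d) hold for every $M\ge1$.

\emph{Result 3.} For every $\theta$, the gas and the liquid at $J=J_0$ are joined by a path in the $(J,h)$ plane along which the periodic Gibbs state is unique and has exponentially decaying correlations.

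The proof represents all three states of matter in one contour model, with bounds uniform in $M$. Constants are fixed in the order $\tau,\lambda_1,\eta,\lambda_0,B_0,J_0,L,M_0$. Of these $\lambda_1$ and $\eta$ are small and the others large, each in terms of $\theta$ and its predecessors. We write $C_0$ for absolute constants, and $C$ for constants that may depend on $\theta,\tau,\lambda_1,\eta,\lambda_0$.

The first step is to write the Gibbs weight in terms of cells. A particle in cell $i$ has energy $-\epsilon[c-S_i+b(S_i)]$, where $b(1)=\theta$ and $b(S)=\min(0,\theta+S-1)$ for $S\ge2$. Thus $b(S)=0$ for $S>k=\max(1,-\theta)$. We have $\sum_iN_iS_i=7\sum_iN_iv_i+\sum_{\langle ij\rangle}(N_i-N_j)^2$, where $\langle ij\rangle$ is a bond between adjacent cells. The weight is therefore $\prod_iu(N_i)\chi_i\prod_{\langle ij\rangle}\psi_{ij}$, with
\begin{equation}
u(N)=\binom MN e^{hN-7KN(M-N)},\qquad \chi_i=\mathbf 1_{S_i\ge1}\,e^{KN_ib(S_i)},\qquad \psi_{ij}=e^{-K(N_i-N_j)^2}.
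\end{equation}
Put $U=\sum_Nu(N)\ge1$ and $r=u(M-1)/u(M)=\lambda e^{(6+\theta)K}$. Then
\begin{equation}\label{ratios}
\frac{u(M-v)}{u(M)}=\binom Mv\Big(\frac rM\Big)^ve^{7Kv(v-1)},\qquad
\frac{u(M-v-1)}{u(M-v)}\ge\frac r{2(v+1)}\quad(v\le M/2).
\end{equation}

We next share the cost of a vacancy among the cells of its cross, as in the volume allocations of Refs.~\cite{he,bhw}. Let $y_i=\min(v_i,1)$, and let $Y_i\ge1$ be the sum of $y_j$ over the cross at $i$. Define
\begin{equation}\label{g}
g_i=u(N_i)\,\chi_i\,\lambda^{Y_i/7-y_i}\,e^{-K(7-Y_i)v_i^2}.
\end{equation}
The powers of $\lambda$ cancel in the product over $i$, apart from a boundary term. The last factor collects the bonds joining $i$ to full cells. The weight is thus $\prod_ig_i$ times the factors $\psi_{ij}$ of the bonds with $y_i=y_j=1$. Call a cell \emph{crystalline} if $S_i=1$. Whether $v_i$ is $0$ or $1$, such a cell has $g_i=w_c$, where
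\begin{equation}\label{wc}
w_c=u(M)e^{\theta J}\lambda^{1/7}=M^{1/7}z^{M-1/7}.
\end{equation}
All other cells have $\chi_i\le1$.

The second step is to find the occupancies typical of the fluids. Let $a(m)=\binom Mm e^{-|h|m-7Km(M-m)}$. This equals $u(m)$ for $h\le0$ and $u(M-m)/u(M)$ for $h\ge0$. It obeys
\[
(m+1)a(m+1)=F(m)a(m),\qquad F(m)=(M-m)e^{-|h|-7K(M-2m-1)}.
\]
Suppose that $F\le F_*$ on an interval $[0,m_1]$, with $KF_*\le\eta^2/32$. Then $F'\le14KF\le\frac12$ there. Normalize $a$ on $\{0,\dots,m_1\}$ and reset $F(m_1)=0$. The recursion gives $\langle m\rangle=\langle F\rangle$ and $\langle m^2\rangle=\langle(m+1)F\rangle$. Since $m/2-F(m)$ is nondecreasing,
\[
\mathrm{Var}\,m=\mathrm{Cov}(m,F)+\langle F\rangle\le\tfrac12\mathrm{Var}\,m+F_* .
\]
By Chebyshev's inequality the set $D=\{m\le m_1:K(m-\langle m\rangle)^2\le\eta/4\}$ misses at most a fraction $8KF_*/\eta\le\eta/4$ of the weight. Any two of its points have $K(m-m')^2\le\eta$.

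For $J\ge J_0$ we take $m_1=\lfloor M/14J\rfloor$, which allows $KF_*=Je^{1-6J}$. Beyond $m_1$,
\begin{equation}\label{tail}
a(m)\le\big[eMe^{-7J+7Km}/m\big]^m\le e^{-3Jm}\qquad(m_1<m\le M/2).
\end{equation}
Indeed the bracket is log-convex in $m$, so it is enough to check $m=M/14J$ and $m=M/2$, where it equals $14Je^{3/2-7J}$ and $2e^{1-7J/2}$. We shall use this endpoint argument several times. The half of $\{0,\dots,M\}$ disfavored by $h$ has termwise smaller weights than its mirror image. Hence the values of $N$ outside $D\cup(M-D)$ have total $u$-weight at most $\eta U$. We define the gas and liquid \emph{windows} by
\[
D_g=D,\qquad D_l=\{M-v:\ v\in D,\ v>k\},
\]
and omit the second if it is empty.

The third step is to define contours. We do so in four regimes, each with its own windows.
\begin{itemize}
\item[R1.] $J\ge J_0$, $\lambda\ge\lambda_1$, and at least one of $\lambda\ge\lambda_0$, $\theta J\ge B_0$, $hM\le-B_0$. If $\theta<0$ we also require $K\le1$. The windows are $D_g$ and $D_l$.
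\item[R2.] $J\ge J_0$, $\lambda\le\lambda_1$ and $\theta\ge0$. The only window is $D_g=\{0\}$.
\item[R3.] $M$ and $J$ are arbitrary, and $h$ is large in terms of them. There are no windows.
\item[R4.] $J\le J_0$, $\lambda\ge\lambda_0$ and $Je^{14J-|h|}\le\eta^2/32$. The variance bound now applies with $m_1=M$. It gives a single window, from which we again delete the values with $v\le k$.
\end{itemize}

When both ends of a bond lie in the same window we split its factor, in the manner of Ref.~\cite{fk}, as $\psi_{ij}=e^{-\eta}+(\psi_{ij}-e^{-\eta})$. The second term lies in $[0,\eta]$, and a bond that takes it is \emph{marked}. A region shows the \emph{pattern} of a window $D_q$ if all its occupancies lie in $D_q$ and none of its bonds is marked. Inside such a region $g_i=u(N_i)$ and the cells are independent, with weight
\[
w_q=e^{-3\eta}\sum_{N\in D_q}u(N)
\]
per cell. The $56$ close packings are further patterns, of weight $w_c$ per cell. Let $w$ be the largest of all these weights.

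Group the cells into blocks of $7^3$. A block is \emph{correct} if it and the $26$ surrounding blocks together show one pattern. A \emph{contour} $\gamma$ is a connected component of incorrect blocks, together with the patterns seen on the components of its complement. Its number of blocks is $|\gamma|$. Its weight $\rho(\gamma)$ is the product of the cell and bond factors in these blocks, summed over all occupancies and marks that produce $\gamma$. Factors $e^{-\eta}$ on its boundary are shared equally between the two sides. The partition function is then exactly a sum, over matching contours, of $\prod\rho(\gamma)$ times $w_q$ for each cell of a correct block with pattern $q$. Given the contours, the configurations on different contours and in different correct cells are independent.

Call a cell \emph{bad} if it is neither crystalline nor in a window. Call a bond bad if it is marked or joins different windows. Bad cells and bad bonds are \emph{defects}. A crystalline cell cannot adjoin a window cell, because the latter has $v\ge2$. So a cube without defects either shows the pattern of a window or has $S_i=1$ throughout. In the second case, if the cube is large enough, its central $27$ blocks show one of the $56$ close packings. Otherwise compactness would yield a further tiling by crosses (this argument goes back to Ref.~\cite{hs}). Every incorrect block is therefore within an absolute distance of a defect. Defects, and cells adjacent to them, lie in incorrect blocks. Applying this to a configuration whose only contour is $\gamma$, we see that $\gamma$ contains at least $|\gamma|/C_0$ defects.

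The fourth step is the central estimate. In each of the four regimes,
\begin{equation}\label{peierls}
\rho(\gamma)\le\big(e^{-\tau}w^{343}\big)^{|\gamma|}.
\end{equation}
To prove it, fix in $\gamma$ the marks, the numbers $\min(v_i,2)$, and the window, if any, of each cell. There are at most $C_0^{|\gamma|}$ choices, and they determine the $Y_i$ and the defects. A bond joining different windows has $\psi_{ij}\le e^{-JM/4}$. So every bad bond has a factor at most $\eta$, and we bound the other bond factors by $1$. We also bound $\chi_i$ by $1$ on noncrystalline cells. What remains is a product over cells of sums of $g_i$ over $N_i$, which we call their \emph{contributions}.

In R1 and R4, a noncrystalline cell has $g_i\le u(N_i)/\lambda_1$ if $v_i\ge1$, and $g_i\le u(M)\max(1,\lambda)$ if $v_i=0$. We claim that
\begin{equation}\label{A}
A\equiv u(M)\max(1,\lambda)+\sum_{v=1}^ku(M-v)\le\eta\max(U,w_c).
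\end{equation}
In these regimes $\lambda\le e^kr$. By (\ref{ratios}), $A\le\eta\,u(M-k-1)\le\eta U$ once $r$ exceeds a constant $r_0$ that depends on $k$ and $\eta$. We take $\lambda_0>e^kr_0$, so this covers $\lambda\ge\lambda_0$. If $r\le r_0$ then $A\le Cu(M)$. In that case either $u(M)=e^{hM}\le e^{-B_0}U$ or, by (\ref{wc}), $u(M)\le e^{-B_0}\lambda_1^{-1/7}w_c$. This proves (\ref{A}). Since $U\le2e^{3\eta}w+A+\eta U$, it follows that
\begin{equation}\label{Uw}
U\le3w .
\end{equation}
Every cell therefore contributes at most $2w/\lambda_1$, and a bad cell at most $(A+\eta U)/\lambda_1\le6\eta w/\lambda_1$. Each defect gains a factor $3\eta$, and (\ref{peierls}) follows for small $\eta$.

In R2, suppose first that $w_c\ge1$. Then $z\ge\frac12$ by (\ref{wc}), so $\lambda\le2Me^{-7J}$. Put $\zeta=e^{25}\lambda_1$. We have $\lambda e^{25K}\le\zeta$, by $\lambda\le\lambda_1$ if $K\le1$ and by $\lambda\le2Me^{-7KM}$ if $K\ge1$. Also $r\le\lambda e^{7K}$, and (\ref{ratios}) and (\ref{wc}) give
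\begin{equation}\label{R2}
u(M-1)\le w_c\lambda^{6/7}e^{6K},\qquad \frac{u(M-v)}{u(M-1)}\le\Big[\frac{e\lambda e^{7K+7Kv}}v\Big]^{v-1}.
\end{equation}
An empty cell with $Y_i=7$ has $g_i=1$. The other cells are of three kinds.
\begin{itemize}
\item[(i)] If $v_i\le1$, then (\ref{g}) gives $g_i\le w_c(\lambda e^{7K})^{(Y_i-1)/7}\le w_c\zeta^{(Y_i-1)/7}$.
\item[(ii)] If $2\le v_i<M$ and $Y_i=7$, then $g_i\le u(N_i)$. The bracket in (\ref{R2}) is at most $2\zeta$ at $v=2$ and at $v=M/2$, and hence in between. So $\sum_{1\le v\le M/2}u(M-v)\le2u(M-1)$. For $1\le N\le M/2$, $u(N)$ is at most $u(M-N)$ if $h\ge0$, and at most $u(M-N)/u(M)$ if $h<0$. The contribution is thus at most $4u(M-1)+2r\le6\zeta^{6/7}w_c$.
\item[(iii)] If $v_i=v\ge2$ and $Y_i\le6$, then
\[
g_i\le u(M-v)\lambda^{-6/7}e^{-Kv^2}\le w_c\big[e\lambda e^{13K+6Kv}/v\big]^{v-1}.
\]
This bracket is at most $2\zeta$ at $v=2$, and at most $2e^{1+13K-J}\le2\zeta$ at $v=M$. The contribution is at most $4\zeta w_c$.
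\end{itemize}
Every cell contributes at most $w$. A bad cell contributes at most $6\zeta^{1/7}w$ unless $v_i=0$ and $Y_i=1$, and in that case it adjoins a cell of kind (iii). This gives (\ref{peierls}) for small $\lambda_1$ and $\eta$. If $w_c<1$, raise $h$ until $w_c=1$. This lowers $\lambda$ and does not lower any $g_i$, since $g_i\propto e^{h(N_i+y_i-Y_i/7)}$. The same bounds therefore hold with $w_c$ replaced by $1\le e^{3\eta}w$.

In R3, $g_i/w_c$ is at most a constant depending on $J$ and $M$ times $\lambda^{v_i-y_i+(Y_i-1)/7}$. The exponent is never negative, and it is at least $1/7$ somewhere in the cross of each bad cell. So (\ref{peierls}) holds for large $h$. This completes its proof.

We can now apply the Pirogov-Sinai theory in the form given by Zahradn\'{\i}k \cite{z}. It covers hard constraints when any two allowed configurations can be joined across a layer of bounded width \cite{mss}, and here a layer of empty cells suffices. For a contour representation obeying (\ref{peierls}) with $\tau$ large, it states the following.

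\emph{There is a nonempty set of stable patterns, and each has $w_q\ge w/e$. Used as a boundary condition, a stable pattern generates a periodic extremal Gibbs state with exponentially decaying correlations. In that state the pattern prevails outside the external contours, and a given block lies on or inside an external contour of $n$ or more blocks with probability at most $\delta e^{-n}$. Every periodic Gibbs state is a mixture of these states.}

The required $\tau$ depends on the spin space only through the number of contours with given support. We have summed over the occupancies and have at most $58$ patterns, so $\tau$ is independent of $M$.

A lattice symmetry permutes the periodic extremal states. Hence the state generated by a window is invariant under all translations, and the $56$ crystals are stable together or not at all. So every point of R1, R2 and R3 is regular.

Three further consequences will be used. First, among regular points each type of phase occupies a closed set. Indeed, a limit of gases is an invariant Gibbs state in which $N_i\le M/4$ has probability at least $1-\delta$. This event has probability at most $\delta$ in the other phases, so the limit has a gas component. The events $2\le v_i\le M/4$ and $v_i\le1$ serve for liquids and crystals.

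Second, the logarithm of the weight of a site configuration is $\sum_i(hN_i-K\mathcal E_i)$, with $\mathcal E_i=N_i[S_i-b(S_i)]$. The pressure is convex in $(h,K)$, and every periodic Gibbs state defines a tangent plane. So the averages per cell in states at two parameter points satisfy
\begin{equation}\label{convex}
(h'-h)(\bar N'-\bar N)-(K'-K)(\bar{\mathcal E}'-\bar{\mathcal E})\ge0 .
\end{equation}
In particular, at fixed $J$ a gas never occurs at a larger $h$ than a liquid or a crystal.

Third, $u(M-m)=e^{h(M-2m)}u(m)$ and $D\subset[0,M/4]$. In R1 this gives $w_g\le e^{-hM/2}U$ for $h>0$, and $w_l\le e^{hM/2}w_g$ for $h<0$. Using (\ref{Uw}), we find that in R1
\begin{equation}\label{where}
\text{a gas requires } hM\le5,\qquad\text{a liquid requires } hM\ge-2 .
\end{equation}
In R2 there is no liquid, and by (\ref{wc}) there is no gas if $z\ge2$.

We now derive the first phase diagram, that for $\theta>0$. Take $J_0\ge B_0/\theta$, so that R1 and R2 cover the half-plane $J\ge J_0$, and put $B=\theta J$. A liquid needs $\lambda\ge\lambda_1$ and $h\ge-1$, which forces $J\le\ln M$. We must locate the liquid and the crystal in this region and compare their densities. This takes some care, because they differ by only about $B$ vacancies per cell, whereas a bubble of gas has about $M$ vacancies in each cell.

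Suppose then that $J\le\ln M$, $\lambda\ge\lambda_1$, and that a liquid or a crystal exists. In either case $h\ge-1$. (For a crystal, $w_c\ge U/3e\ge1/3e$ gives $z\ge\frac12$.) Therefore $r\le e^2Me^{-7J}\le M$, and (\ref{ratios}) gives
\begin{equation}\label{three}
\frac U{u(M)}\ge\Big(1+\frac rM\Big)^M\ge e^{r/2},\qquad
\frac{w_l}{u(M)}\le\sum_{v\le m_1}\frac{r^ve^{7Kv^2}}{v!}\le e^{2r},\qquad
\frac{w_c}{u(M)}=e^B\lambda^{1/7}.
\end{equation}
A crystal needs $U\le3ew_c$, and a liquid needs $w_c\le ew_l$. Since $\lambda_1\le\lambda\le r$ and $B$ is large,
\begin{equation}\label{rB}
\text{a crystal requires } r\le3B,\qquad\text{a liquid requires } r\ge B/3 .
\end{equation}
If both exist then $r\le3\ln M$. In that case $(1+r/M)^M$ and the sum in (\ref{three}) are both $e^r(1+o(1))$, as one sees by cutting the sum at $v=\ln^2M$. Hence $e^r$ and $e^B\lambda^{1/7}$ agree up to a constant factor. As $\lambda=r+o(1)$, this is (\ref{freeze}).

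To control the densities we need a bound on rare events in these dense phases. Consider an event that forces a given cell to lie on or inside an external contour. Let $V$ consist of that contour and all it encloses. Summing each cell freely bounds the weight of all configurations in a given $V$ by $(Cw)^{343|V|}$. Suppose that the event supplies an extra factor $Ce^{-t}$ in this bound. Filling $V$ with the stable pattern instead gives a weight of at least $(w/e)^{343|V|}$. There are at most $C^n$ choices of $V$ with at most $n$ blocks, and a larger $V$ needs a contour of at least $n^{1/3}$ blocks. Taking $n$ to be a small multiple of $t$, we bound the probability of the event by
\begin{equation}\label{rare}
C^ne^{-t}+e^{-n^{1/3}}\le Ce^{-t^{1/3}/C}.
\end{equation}

Apply this first to the event $v_i\ge M/4$. Walk from $i$ along a lattice axis to the edge of $V$, where $v<M/8$. Either we meet a cell with $M/8\le v\le M/2$, or we cross a bond on which $v$ jumps by at least $3M/8$. The first contributes at most $Ce^{-3JM/8}w$, by (\ref{tail}). The second has $\psi_{ij}\le e^{-9JM/64}$, a factor not used in our R1 bound on $g_i$. The choice of its position is absorbed in $C^n$. So (\ref{rare}) holds with $t=M$, and in both dense phases
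\begin{equation}\label{bubble}
\Pr(v_i\ge M/4)\le1/M .
\end{equation}

In a crystal, (\ref{rB}) and the endpoint argument give
\[
u(M-v)/u(M)\le\big(er\,e^{7Kv}/v\big)^v\le e^{-v}\qquad(30B\le v\le M/2).
\]
So (\ref{rare}) applies to the event $v_i=v$, with $t=v$. Together with $\Pr(v_i>1)\le\delta$ and (\ref{bubble}), this gives $\bar v\le3+30\delta B$.

In a liquid, (\ref{ratios}) and (\ref{rB}) show that $u(M-v)$ at least doubles at each step up to $v=B/12$. The values $v\le B/24$ thus carry weight at most $C2^{-B/24}U$, which is less than a quarter of the weight of $D_l$. With probability at least $1-\delta$ a cell lies outside all contours, and then its law is $u$ restricted to $D_l$. Hence $\bar v\ge(1-\delta)B/32$. We have shown that
\begin{equation}\label{dens}
\bar v_{\rm crystal}\le31\delta B,\qquad \bar v_{\rm liquid}\ge B/40 .
\end{equation}

The crystal is therefore strictly denser than the liquid. At fixed $J$ it cannot occur at a smaller $h$ than a liquid. Such a point would also have $\lambda\ge\lambda_1$, and (\ref{dens}) would contradict (\ref{convex}). On each isotherm the three phases thus occupy closed sets, in the order gas, liquid, crystal, which cover the line. Only the gas survives as $h\to-\infty$, and only the crystals as $h\to+\infty$. This defines $h_-\le h_+$. The liquid exists throughout $(h_-,h_+)$ and nowhere outside $[h_-,h_+]$. The regions $h\le h_\pm(J)$ and $h\ge h_\pm(J)$ are unions of the closed sets occupied by the phases, so $h_\pm$ are continuous.

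Consider the set of $J\ge J_0$ for which a liquid exists at some $h$, and the set for which $h_-=h_+$. These sets are closed, they cover $[J_0,\infty)$, and their common points are the triple points. The first contains no $J>\ln M$. The second does not contain $J_0$, because there a gas needs $h\le5/M$, so that $r\ge Me^{-7J_0-1}>3B$. By connectedness a triple point exists.

It remains to show that there is only one. Suppose there were two, at $J<J'$, and let the liquid at $J'$ have $\bar v'$ vacancies per cell. By (\ref{dens}) the crystal at $J$ has at most $1240\delta\bar v'$. So some mixture of the gas and the crystal at $J$ has the density of this liquid, and its fraction of gas is at most $2\bar v'/M$. Every state has $\bar{\mathcal E}\le7M\min(\bar v,\bar N)$, and the gas has $\bar N\le M/14J+\delta M\le2\delta M$. The mixture therefore has
\[
\bar{\mathcal E}\le(7\cdot1240+28)\,\delta M\bar v'<M\bar v'/10 .
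\]
On the other hand $\mathcal E_i\ge N_i\max(v_i-1,0)$. By (\ref{bubble}) the liquid thus has $\bar{\mathcal E}'\ge\frac34M(\bar v'-2)\ge M\bar v'/2$. Since $\bar N'=\bar N$ and $K'>K$, this contradicts (\ref{convex}).

The two sets are therefore $[J_0,J_t]$ and $[J_t,\infty)$. Equation (\ref{boil}) follows from (\ref{where}). At the triple point (\ref{boil}) gives $\lambda=Me^{-7J_t}(1+o(1))$, and combining this with (\ref{freeze}) gives (\ref{triple}). Result 1 is proved.

The second phase diagram, for the original energy $\theta\le0$, now follows quickly. For (a), the points with $\lambda\ge\lambda_0$ lie in R1. They include all $h\le1$, because $\lambda\ge e^{7L-h}$. At these points $w_c\le A\le\eta U\le3\eta w$, so no crystal is stable. Closedness, (\ref{convex}) and (\ref{where}) give a single continuous boiling line, as before. Part (b) is regime R3.

For (c), the conditions $J\le\frac17\ln M-L$ and $\lambda\le\lambda_1$ put us in R2 with $z\ge e^{7L}$, so only the crystals are stable. If instead $J\ge\frac17\ln M+L$, then $\lambda\ge\lambda_1$ implies $h\le\ln(M/\lambda_1)-7J+K\le-1$. Every point is then in R1 or R2, and (\ref{where}) excludes the liquid. Closedness and (\ref{convex}) give the sublimation line.

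For (d), suppose that a gas exists and that $z>1$. Each particle has weight at most $z$, and the gas has $\bar N\le M/3$. By the variational principle the pressure per cell, in units of $k_BT$, is at most $M\ln2+\frac13M\ln z$. It is also at least $(M-\frac17)\ln z$, by close packing. So a gas requires $z\le4$. In a crystal, take $i\notin\Pi$. With probability at least $1-25\delta$, all $25$ cells within two steps of $i$ agree with the close packing. Removing any one of the $M$ particles of cell $i$ then leaves its neighbors saturated, since $c_r-1\ge c_a$, and so divides the weight by exactly $z$. Hence $\delta\ge\Pr(v_i=1)\ge(1-25\delta)M/z$, which is impossible for $z\le4$. Result 2 is proved.

Finally we go around the end of the boiling line. Choose $H\ge1$ and $0<J_1<J_0$ such that $J_0e^{14J_0-H}$ and $J_1e^{14J_1}$ are at most $\eta^2/32$. Join the points $(J_0,-H)$, $(J_1,-H)$, $(J_1,H)$, $(J_0,H)$ by straight segments. Along this path $\lambda\ge Me^{-H-7J_0}$, so for large $M$ it lies in R4. Moreover $w_c/U\le e^{J_0}\lambda^{1/7}/r\to0$ as $M\to\infty$. The single window is thus the only stable pattern, and the periodic Gibbs state is unique. By (\ref{where}) it is the gas at the first point and the liquid at the last. Result 3 is proved.

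In summary, a limit on the number of neighbors and an attraction between them are enough to produce a gas, a liquid and a crystal in their usual order. For any $\theta>0$ and large enough coordination, the three first-order lines meet once, at $k_BT_t\simeq c\epsilon/\ln c$. The boiling line extends to temperatures of order $c\epsilon/k_B$. The liquid range therefore widens with the number of neighbors, in keeping with the role that Ref.~\cite{cellai} gives to the range of the attraction.

Several questions are not settled here. The constant $M_0$ is very large and we have not computed it, so the cases $(c_r,c_a)=(4,3)$ and $(3,3)$ simulated on the simple cubic lattice remain without proof. For $\theta=0$, freezing is confined to an interval of $\beta\mu$ of bounded length, and the change from boiling to sublimation to a relative temperature range $O(1/\ln M)$. We do not know the order or the number of the transitions inside these ranges. We also do not follow the boiling line up to the mean-field critical temperature, as Ref.~\cite{hjlp} does for the box model, and we say nothing about the critical point itself or about dynamical arrest.

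\end{document}
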